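# Müntz's theorem on curves and the zeros of Laplace transforms along a curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continua $K\subset\mathbb C$ on which $\{e^{\lambda_nz}\}$ is complete for every positive sequence with $\lambda_n/n$ nondecreasing and $\sum1/\lambda_n=\infty$. They are exactly the graphs of continuous functions that have finite Dirichlet integral on a left neighbourhood of each point. On Lipschitz graphs no regularity of the exponents is needed, and the exponents may be complex. One cannot dispense with both regularity and bounded slope: there is a graph with derivative in every $L^p$, $p<\infty$, on which a set of integer exponents of positive upper density gives an incomplete system.

## 1. Introduction

A *continuum* is a compact connected subset of $\mathbb C$ with more than one point. A *measure* is a finite complex Borel measure with compact support. Its Laplace transform
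$$\hat\mu(\zeta)=\int e^{\zeta w}\,d\mu(w)$$
is an entire function of exponential type. The system $\operatorname{Exp}\Lambda=\{e^{\lambda z}:\lambda\in\Lambda\}$ is complete in $C(K)$ exactly when no measure $\mu\ne0$ on $K$ has $\hat\mu(\Lambda)=0$.

For a continuous $\phi:[a,b]\to\mathbb R$ we write $\gamma(x)=x+i\phi(x)$ and call $\gamma=\gamma[a,b]$ a *graph*.

### 1.1. Preceding results

For a positive sequence $\Lambda$ put $l_\Lambda(r,R)=\sum_{r<\lambda\le R}1/\lambda$.

**Malliavin–Rubel theorem** ([MR, Theorem 4.1]). *Let $\Lambda$ and $W$ be positive sequences of finite upper density. The difference $l_\Lambda(r,R)-l_W(r,R)$ is bounded above if and only if every entire function $g\not\equiv0$ of exponential type vanishing on $W$ majorizes in modulus, on $i\mathbb R$, some such function vanishing on $\Lambda$.*

Khabibullin and Salimova [KS] extended this to complex sequences separated from $i\mathbb R$ by angles and to subharmonic majorants; see also [Kh].

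Suppose $\mu\neq0$ is supported in a horizontal strip of width $v$. These results give, for the positive zeros of $\hat\mu$,
$$l_\Lambda(r,R)\le\frac v{2\pi}\log\frac Rr+C,\qquad 1\le r<R.\tag{1.1}$$
For $v=0$ this is Müntz's completeness theorem. Growth on $i\mathbb R$ does not distinguish a curve from a strip containing it. The Müntz problem on curves, raised in particular by Korevaar [K2], asks for which curves the logarithm in (1.1) can nevertheless be dropped.

Malliavin and Siddiqi [MS] treated analytic arcs. Korevaar [K1] and Leont'ev [L] obtained completeness theorems for arcs of slope less than $1$. Korevaar and Zeinstra [KZ], [Z] passed to curves of any bounded slope. To my knowledge, the results beyond slope $1$ require additional smoothness of the curve or regularity of the exponents, and no necessary and sufficient condition on the curve was known. I describe these papers from memory, and none of their results is used below.

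The opposite question, whether $\sum1/\lambda<\infty$ forces incompleteness, is studied in [KD], [G1], [G2]. It is not treated here.

### 1.2. Development of the preceding results for exponential systems

Call a positive sequence $(\lambda_n)$ *regular* if $\lambda_n/n$ is nondecreasing. The *energy* of a graph over $[s,t]$ is
$$E(s,t)=\sup_{s=x_0<\dots<x_m=t}\ \sum_{j=1}^m\frac{|\gamma(x_j)-\gamma(x_{j-1})|^2}{x_j-x_{j-1}}.\tag{1.2}$$
By a theorem of F. Riesz, it is finite exactly when $\phi$ is absolutely continuous on $[s,t]$ with $\phi'\in L^2$. It then equals $\int_s^t(1+\phi'^2)\,dx$.

**Theorem 1.** *For a continuum $K$ the following two statements are equivalent.*

1. *$\operatorname{Exp}\Lambda$ is complete in $C(K)$ for every regular sequence $\Lambda$ with $\sum1/\lambda_n=\infty$.*
2. *$K$ is a graph $\gamma[a,b]$, and for each $t\in(a,b]$ there is $s\in[a,t)$ with $E(s,t)<\infty$.*

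Thus (1) holds for the graph of $|x|^p$ over $[-1,0]$ exactly when $p>1/2$, while over $[0,1]$ it holds for every $p>0$. It fails for the Cantor staircase, for every nonrectifiable graph whose subarcs are all nonrectifiable, and for the analytic arc $x=y^3$, $|y|\le1$.

**Theorem 2.** *Let $|\phi(x)-\phi(x')|\le|x-x'|\tan\beta$, where $0\le\beta<\pi/2$, and let $0\le\alpha<\pi/2-\beta$. Let $\Lambda$ consist of distinct nonzero points of the pair of angles $|\arg(\pm\lambda)|\le\alpha$. If $\sum1/|\lambda|=\infty$, then $\operatorname{Exp}\Lambda$ is complete in $C(\gamma)$.*

The bound on $\alpha$ is sharp. On a segment of length $d$ and inclination $\beta$, the exponents $2\pi ine^{-i\beta}/d$ give functions with equal values at the two ends.

**Theorem 3.** *Let $\phi(x)=|x|\log^2|x|\,\sin\log|x|$ on $[-1,0]$, so that $\phi'\in L^p$ for all $p<\infty$. There is a set $\Lambda\subset\mathbb N$ of positive upper density, with $\sum1/\lambda=\infty$, such that $\operatorname{Exp}\Lambda$ is incomplete in $C(\gamma)$.*

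Several ideas in the proofs are borrowed:

- Division by a canonical product, followed by quasianalyticity on the curve, is the method of the papers on arcs cited above.
- Quasianalyticity through approximation by analytic functions is due to Beurling.
- The integral $\int(1+\phi'^2)\,dx$ is familiar from the Ahlfors–Warschawski strip estimates.
- Section 5 combines Ostrowski's overconvergence argument with an iteration of Domar's type.

## 2. Main results

### 2.1. Notation and classical estimates

We write $z=x+iy$, $\zeta=\xi+i\eta$, $D(z,r)$ for an open disc, and $\|f\|_K=\max_K|f|$. Positive constants $c,C$ may change from line to line.

The Cauchy transform $C_\mu(z)=\int d\mu(w)/(z-w)$ is locally integrable, and $\bar\partial C_\mu=\pi\mu$. Polynomials are dense in $C(\gamma)$ by Walsh's theorem. Hence a measure on a graph with $\hat\mu\equiv0$ is zero.

We use four standard facts; see [R] and [GM].

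**(A) Three circles.** Let $h$ be holomorphic with $|h|\le1$ in $D(z,r)$. If $|h|\le e^{-N}$ in $D(z,r/4)$, then $|h|\le e^{-N/2}$ in $D(z,r/2)$.

A chain of discs gives the following consequence. Let $S$ be connected with $\operatorname{diam}S\le A\rho$, and let $U,N\ge0$. Suppose $h$ is holomorphic with $|h|\le e^U$ in the $\rho$-neighbourhood of $S$, and $|h|\le e^{-N}$ in $D(z_0,\rho/4)$ for some $z_0\in S$. Then $|h|\le e^{U-\omega N}$ on $S$, where $\omega=\omega(A)\in(0,1)$.

**(B) Beurling's projection theorem.** Let $h$ be holomorphic with $|h|\le1$ in $D(z,r)$. If $|h|\le e^{-N}$ on an arc joining $z$ to the boundary circle, then $|h|\le e^{-cN}$ in $D(z,r/4)$, with $c$ absolute.

**(C) The Bernstein–Walsh inequality.** If $p$ is a polynomial of degree at most $n$ and $S$ is a continuum, then $|p(w)|\le C(A)^n\|p\|_S$ whenever $\operatorname{dist}(w,S)\le A\operatorname{diam}S$.

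**(D) Extremal length** ([GM, Theorem IV.5.2]). Let $\Omega$ be simply connected, let $I$ be a boundary arc, and let an arc $\sigma$ join $w_0\in\Omega$ to $\partial\Omega$. The harmonic measure of $I$ at $w_0$ is at most $\frac8\pi e^{-\pi\mathcal L}$, where $\mathcal L$ is the extremal length of the curves joining $\sigma$ to $I$ in $\Omega\setminus\sigma$.

### 2.2. Statement of the main theorem

**Main theorem.** *Let $\mu\ne0$ be a measure on a graph $\gamma[a,b]$.*

**[E]** *Let $t=\max\{\operatorname{Re}w:w\in\operatorname{supp}\mu\}$, and suppose that $E(s,t)<\infty$ for some $s\in[a,t)$. Then every regular sequence of zeros of $\hat\mu$ satisfies $\sum1/\lambda_n<\infty$.*

**[Lip]** *Let $\phi,\alpha,\beta$ be as in Theorem 2. Then the zeros $\lambda\ne0$ of $\hat\mu$ in the angles $|\arg(\pm\lambda)|\le\alpha$, counted with multiplicity, satisfy $\sum1/|\lambda|<\infty$.*

Its proof occupies §§4–6.

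### 2.3. Derivation of Theorems 1 and 2

Theorem 2 follows from [Lip]. The implication (2)⇒(1) in Theorem 1 follows from [E], because in the remaining case $t=a$ the measure is a point mass and $\hat\mu$ has no zeros.

Now assume (1). If $K$ contained two points $z$ and $z+id$ with $d>0$, the regular sequence $2\pi n/d$ would give an incomplete system. So $\operatorname{Re}$ is injective on $K$, and $K$ is a graph. The energy condition follows from Proposition 3.2 below. ∎

## 3. Two constructions of incomplete systems

In both constructions $\Lambda$ is a union of finite blocks, chosen one after another. Let $W_k$ be the span of the exponentials of the $k$th block, and let $V_k$ be the span of $1,W_1,\dots,W_k$. Suppose that for some subarcs $K_0,K_1,\dots$ of $\gamma$,
$$\|g\|_{K_{k-1}}\le(1+2^{-k})\|g+P\|_{K_k}\qquad(g\in V_{k-1},\ P\in W_k).\tag{3.1}$$
Iterating, we get $\|1+P_1+\dots+P_k\|_\gamma\ge1/e$ for all $P_j\in W_j$. Hence $\operatorname{Exp}\Lambda$ is incomplete.

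### 3.1. Graphs of infinite energy

**Lemma 3.1.** *Let $a\le s_0<s<s'\le b$ and $E(s,s')>4$. For all large $q$, every sum $P(z)=\sum_{1\le j\le e^q}c_je^{jqz}$ satisfies*
$$\sup_{\operatorname{Re}z\le s_0}|P(z)|\le e^{1-q(s-s_0)}\|P\|_{\gamma[s_0,s']}.$$

*Proof.* Let the norm on the right be $1$. Write $P(z)=p(w)$ with $w=e^{q(z-\gamma(s'))}$. The image $S$ of $\gamma[s_0,s']$ is a Jordan arc that ends at $1$ and otherwise lies in the unit disc $\mathbb D$. For large $q$ its diameter is at least $1/2$. By (C), $\log|p|\le Ce^q$ in $\mathbb D$.

Put $r_0=e^{-q(s'-s)}$. Join a point $w_0\notin S$ with $|w_0|=r_0$ to $S$ by an arc $\sigma$ of the circle $|w|=r_0$. Fix a partition of $[s,s']$ for which the sum in (1.2) exceeds $4$, and put $\theta=2\pi/q$.

A curve in $\mathbb D\setminus S$ from $\sigma$ to the unit circle crosses the conformal image of each region
$$\{x_{j-1}<x<x_j,\ \phi(x)<y<\phi(x)+\theta\}.$$
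This region has area $\theta(x_j-x_{j-1})$. A curve joining its vertical sides has length at least $|\gamma(x_j)-\gamma(x_{j-1})|-\theta$. By the serial rule, for large $q$,
$$\mathcal L\ge\sum_j\frac{(|\gamma(x_j)-\gamma(x_{j-1})|-\theta)^2}{\theta(x_j-x_{j-1})}\ge\frac4\theta=\frac{2q}\pi.$$

The two-constants theorem and (D) give $\log|p(w_0)|\le Ce^qe^{-2q}\le1$. Since $p(0)=0$, the Schwarz lemma gives $|p(w)|\le e|w|/r_0$ for $|w|\le r_0$. ∎

**Proposition 3.2.** *Suppose $t\in(a,b]$ and $E(s,t)=\infty$ for all $s\in[a,t)$. Then some regular sequence of integers with $\sum1/\lambda_n=\infty$ gives an incomplete system in $C(\gamma)$.*

*Proof.* The sums in (1.2) depend continuously on the last node. We can therefore choose $a<t_0<s_1<t_1<s_2<\dots<t$ with $E(s_k,t_k)>4$. Put $K_k=\gamma[a,t_k]$, and let the $k$th block be $\{jq_k:1\le j\le e^{q_k}\}$.

Suppose the integers $q_1,\dots,q_{k-1}$ have been chosen. The space $V_{k-1}$ is finite-dimensional and consists of entire functions, so $\|g\|_\gamma\le C_k\|g\|_{K_{k-1}}$ on it. Given $\delta>0$, Lemma 3.1 shows that for large $q_k$,
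$$\|P\|_{K_{k-1}}\le\delta\|P\|_{K_k}\le\delta\|g+P\|_{K_k}+\delta C_k\|g\|_{K_{k-1}}.$$
Hence $(1-\delta C_k)\|g\|_{K_{k-1}}\le(1+\delta)\|g+P\|_{K_k}$. For small $\delta$ this is (3.1).

We also take $q_k$ at least twice as large as all previous exponents. The differences $\lambda_n-\lambda_{n-1}$, with $\lambda_0=0$, are then nondecreasing, so the sequence is regular. Each block contributes at least $1$ to $\sum1/\lambda_n$. ∎

### 3.2. The graph of Theorem 3

Let $\phi$ be as in Theorem 3, and put $m(t)=t/\log^2t$.

**Lemma 3.3.** *Let $r=e^{-\pi n}$ with $n\in\mathbb N$ large enough, and put $K=\gamma[-r,0]$ and $\delta=m(r)$. For every $\nu\in\mathbb N$ and every $P(z)=\sum_{\nu\le j\le(1+\delta)\nu}c_je^{jz}$,*
$$|P(x)|\le e^{-\nu|x|/2}\|P\|_K,\qquad -r\le x\le0.$$

*Proof.* Let $\|P\|_K=1$, $u=\nu^{-1}\log|P|$ and $v=u-\operatorname{Re}z$. Then $v=\nu^{-1}\log|p(e^z)|$ with $\deg p\le\delta\nu$. All constants below are absolute. Put
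$$\Omega=\{|z|<r,\ x<0,\ 2|y|<e^{-2\pi}|x|\log^2|x|\}.$$
Let $\Gamma$ be the part of $\partial\Omega$ on which the last inequality becomes an equality, together with $0$. On $\Gamma$ we have $|x|\le Cm(|z|)$.

For $z\in\Gamma\setminus\{0\}$ consider the rectangle $-e^{2\pi}|x|\le\operatorname{Re}w\le0$, $|\operatorname{Im}w|\le2|y|$. It lies in $D(0,3|z|)$. The curve $K$ crosses it from top to bottom over each of the intervals $[e^{2\pi}x,x]$ and $[x,e^{-2\pi}x]$, that is, on both sides of $z$. The harmonic measure of its horizontal sides at $z$ is at most $Ce^{-c\log^2|x|}\le|z|^2$. Since $u\le0$ on $K$,
$$v(z)\le Cm(|z|)+|z|^2\sup_{D(0,3r)}u^+,\qquad z\in\Gamma\setminus\{0\}.\tag{3.2}$$

In particular $B=1+\sup_{\Gamma\setminus\{0\}}v^+(z)/m(|z|)$ is finite. Apply (C) to $p$ and the image of $\Gamma$ under $e^z$. In $D(0,3r)$ it gives
$$v\le Bm(r)+C\delta\le CBm(r),$$
and so $u\le CBr$ there. Now (3.2) gives $B\le C+CBr$. For small $r$ we conclude that $B\le C$. Thus $v\le Cm(|z|)$ on all of $\partial\Omega$.

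Put $\zeta=-z=te^{i\vartheta}$ and $L=\log(1/t)$. The function
$$H(z)=\operatorname{Re}\Bigl(\frac{2\zeta}{\log(1/r)}-\frac\zeta{\log(1/\zeta)}\Bigr)$$
is harmonic in $\Omega$. For $t\le r$ and $|\vartheta|\le\pi/2$ it satisfies
$$H\ge t\Bigl(\frac{\cos\vartheta}L+\frac{\vartheta\sin\vartheta}{L^2+\vartheta^2}\Bigr)\ge c\,m(t).$$
Hence $v\le CH$ in $\Omega$. On $[-r,0]$ this gives $v(x)\le C|x|/\log(1/r)\le|x|/2$. ∎

*Proof of Theorem 3.* Take $K_k=K$ and the blocks $\mathbb N\cap[\nu_k,(1+\delta)\nu_k]$. If they are disjoint, their union has positive upper density and a divergent sum of reciprocals. It remains to show that (3.1) holds for all large $\nu_k$.

Suppose it does not. Then there are $\nu\to\infty$, sums $P_\nu$ as in Lemma 3.3, and $g_\nu\in V_{k-1}$ such that
$$\|g_\nu\|_K=1,\qquad\|g_\nu+P_\nu\|_K\le\theta:=(1+2^{-k})^{-1}.$$
We may assume that $g_\nu\to g$ in $V_{k-1}$.

Let $T$ be the Jordan domain bounded by $K$ and the real axis between two consecutive zeros of $\phi$. Let $\omega$ be the harmonic measure of its straight side. We have $\|P_\nu\|_K\le2$, and by Lemma 3.3, $P_\nu\to0$ uniformly on the straight side. By the two-constants theorem, $P_\nu\to0$ in $T$.

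Also $|g_\nu+P_\nu|\le\theta+C\omega$ in $T$, and therefore $|g|\le\theta+C\omega$. Approaching the curved side of each $T$, we get $\|g\|_K\le\theta<1$. This contradicts $\|g\|_K=1$. ∎

## 4. The kernel of a regular sequence

In this section $(\lambda_n)$ is regular and $\lambda_n/n\to\infty$. Extend $s(n)=\lambda_n/n$ to a positive continuous nondecreasing function on $[0,\infty)$. Define the density $\varepsilon$ by
$$\varepsilon(t\,s(t))=1/s(t).$$
It is continuous, nonincreasing and tends to $0$. The number of $\lambda_n\le r$ is $\lfloor r\varepsilon(r)\rfloor$.

### 4.1. Canonical products

Put
$$L(\zeta)=\prod_n\Bigl(1-\frac{\zeta^2}{\lambda_n^2}\Bigr),\qquad H(\zeta)=\prod_n\Bigl(1+\frac\zeta{n^4}\Bigr),\qquad G=LH.$$
The function $G$ has exponential type zero. So $G(-d/dz)$ maps the holomorphic functions on any open set to holomorphic functions on the same set.

**Lemma 4.1.** *There is $c_0>0$ such that on $\Pi=\{\eta^2\ge|\xi|\}$,*
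$$|G(\zeta)|^{-1}\le C\exp\bigl(-|\zeta|^{1/4}-c_0|\eta|\,\varepsilon(2|\zeta|)\bigr).\tag{4.1}$$
*Moreover, $|G|\ge c/\xi_j$ on a sequence of vertical lines $\xi=\xi_j\to+\infty$.*

*Proof.* We first show that
$$|L(\zeta)|\ge c\,\frac{|\eta|}{|\zeta|}\exp\bigl(c_0|\eta|\,\varepsilon(2|\zeta|)\bigr).\tag{4.2}$$
By symmetry let $\xi,\eta\ge0$.

Suppose $\eta\le\xi/2$. As a function of $\lambda>0$, $|1-\zeta^2/\lambda^2|$ decreases up to $\lambda^*=|\zeta|^2/\sqrt{\operatorname{Re}\zeta^2}\le2|\zeta|$ and increases afterwards. Write $\lambda^*=th$ with $h=s(t)$. By regularity, $nh$ lies between $\lambda_n$ and $\lambda^*$ for every $n$. Hence
$$|L(\zeta)|\ge\prod_n\Bigl|1-\frac{\zeta^2}{n^2h^2}\Bigr|=\Bigl|\frac{\sin(\pi\zeta/h)}{\pi\zeta/h}\Bigr|.\tag{4.3}$$
We have $|\sin(\pi\zeta/h)|\ge\sinh(\pi\eta/h)$, $\sinh u\ge\frac u2e^{u/2}$ and $1/h\ge\varepsilon(2|\zeta|)$. This gives (4.2).

The case $\xi/2<\eta\le\xi$ follows, because $|L(\xi+i\eta)|$ increases with $|\eta|$. If $\eta>\xi$, all factors of $L$ have modulus at least $1$, and those with $\lambda_n\le|\zeta|$ have modulus at least $\sqrt2$. This proves (4.2).

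Next write $-\zeta=w^4$ with $w=u+iv$ and $u,v\ge0$. Then $|\eta|\le4uv|w|^2$, and
$$|H(\zeta)|=\frac{|\sin\pi w\,\sinh\pi w|}{\pi^2|w|^2}\ge\frac{\sinh\pi v\,\sinh\pi u}{\pi^2|w|^2}\ge\frac{|\eta|}{16|\zeta|}e^{\frac\pi2|\zeta|^{1/4}}.$$
On $\Pi\cap\{|\zeta|\ge1\}$ we have $|\eta|\ge c|\zeta|^{1/2}$, and $G$ has no zeros in $\Pi$. So (4.1) follows.

For the last assertion take $\xi_j=t\,s(t)$ with $t=j+\frac12$. By (4.3), $|L(\xi_j+i\eta)|\ge|L(\xi_j)|\ge1/(\pi t)\ge c/\xi_j$. Finally, $|H|\ge1$ in the right half-plane. ∎

### 4.2. The kernel and its holomorphic approximations

For $\pm y\le0$ define
$$k^\pm(z)=\int_0^{\pm i\infty}\frac{e^{-\zeta z}}{G(\zeta)}\,d\zeta.$$
By (4.1), the contour can be moved to the half-parabola $\{\eta^2=|\xi|,\ \pm\eta\ge0\}$ on the side where $\xi x\ge0$. For $x=0$ either side may be used. On this half-parabola
$$|e^{-\zeta z}|=e^{-\eta^2|x|+\eta y}\le e^{A^2/4}\qquad\text{if }\pm y\le A\sqrt{|x|}.\tag{4.4}$$
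So $k^\pm$ extends holomorphically to $\mathbb C\setminus(\pm i[0,\infty))$. For each $A$ it is bounded and continuous on $\{\pm y\le A\sqrt{|x|}\}$. Differentiating under the integral for $\pm y<0$ and continuing analytically, we get
$$G(-d/dz)\,k^\pm=1/z.\tag{4.5}$$

The kernel $k=k^+-k^-$ is holomorphic for $x\ne0$. It is bounded and continuous on each set $P_A=\{|y|\le A\sqrt{|x|}\}$.

For small $\theta>0$ put $r(\theta)=\max\{r:c_0\varepsilon(r)\ge3\theta\}$.

**Lemma 4.2.** *Fix $A,X>0$. For all small $\theta$ there is a function $k_\theta$, holomorphic in $W_\theta=\{|x|<X,\ |y|<\theta+A\sqrt{|x|}\}$, such that*
$$|k_\theta|\le C+e_\theta\ \text{ on }W_\theta,\qquad|k_\theta-k|\le e_\theta\ \text{ on }W_\theta\cap P_A.$$
*Here $e_\theta=C\theta^{-2}\exp(-c\,\theta\,r(\theta)^{1/4})$, and $c,C$ do not depend on $\theta$.*

*Proof.* Let $R=\frac12\sqrt{r(\theta)}\ge1$, so that $c_0\varepsilon(2|\zeta|)\ge3\theta$ for $|\zeta|\le2R^2$. By (4.1), the entire function
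$$k_0(z)=\int_{-iR}^{iR}\frac{e^{-\zeta z}}{G(\zeta)}\,d\zeta$$
is bounded by $C$ for $|y|\le2\theta$.

Let $z\in P_{3A}$ and $|y|\le2\theta$. In the integrals for $k^\pm(z)$, replace the part $|\eta|\le R$ of the half-parabola by the segment $[0,\pm iR]$ followed by a horizontal segment.

- The vertical segments give $k_0(z)$.
- The horizontal segments contribute at most $Ce^{2R\theta-3R\theta}$.
- The remaining parts contribute at most $Ce^{-\sqrt R/2}$, by (4.1) and (4.4).

Thus
$$|k-k_0|\le C\exp(-c\,\theta\,r(\theta)^{1/4})\quad\text{on }P_{3A}\cap\{|y|\le2\theta\}.\tag{4.6}$$

Put $\delta=(\theta/A)^2$. Points of $W_\theta$ with $|x|\le\delta$ have $|y|\le2\theta$, and those with $|x|\ge\delta/2$ lie in $P_{3A}$. Choose a smooth $\chi(x)\in[0,1]$ that equals $1$ for $|x|\le\delta/2$ and $0$ for $|x|\ge\delta$, with $|\chi'|\le C/\delta$.

The function $\tilde k=\chi k_0+(1-\chi)k$ is bounded by $C$ on $W_\theta$. By (4.6), $|\bar\partial\tilde k|\le C\theta^{-2}\exp(-c\,\theta\,r(\theta)^{1/4})$. We take
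$$k_\theta(z)=\tilde k(z)-\frac1\pi\int_{W_\theta}\frac{\bar\partial\tilde k(w)}{z-w}\,dA(w),$$
where $dA$ is area measure. ∎

## 5. Sweeping a measure along a Lipschitz graph

In this section $\phi:\mathbb R\to\mathbb R$ has Lipschitz constant $\ell$, and all constants depend only on $\ell$. Put
$$d(z)=|y-\phi(x)|,\qquad Q(r)=\{|x|\le r,\ d(z)\le1\}.$$
The function $d$ is $(1+\ell)$-Lipschitz. A measure $\mu_0$ on $\gamma$ with $\|\mu_0\|\le1$ satisfies $|C_{\mu_0}|\le(1+\ell)/d$.

### 5.1. Approximate continuation across the graph

**Lemma 5.1.** *There are $\tau,\kappa\in(0,1/2)$, $p\ge1$ and $C$ with the following property. Let $\mu_0$ be a measure on $\gamma$ with $\|\mu_0\|\le1$, let $N>0$, and let $h$ be holomorphic near $Q(1)$. Suppose that*
$$|h|\le e^{\kappa N}\ \text{ on }Q(1),\qquad|C_{\mu_0}-h|\le e^{-N}\ \text{ on }Q(1)\cap\{d\ge\tau\}.$$
*Then on $Q(1/4)$,*
$$|h|\le C,\qquad|C_{\mu_0}-h|\le Cd^{-C}e^{-Nd^p}.$$

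*Proof.* Let $\omega=\omega(8(1+\ell))$ be the constant in (A). Put
$$\kappa=\omega/3=2^{-p},\qquad A=4/\kappa,\qquad\tau=\frac1{4A(1+\ell)},$$
$$\tau_j=2^{-j}\tau,\qquad N_j=\kappa^jN,\qquad r_0=1,\qquad r_{j+1}=r_j-A\tau_j.$$
Then $r_j\ge1/2$ for all $j$. Consider the statement
$$|h|\le e^{\kappa N_j}\ \text{ on }Q(r_j),\qquad|C_{\mu_0}-h|\le e^{-N_j}\ \text{ on }Q(r_j)\cap\{d\ge\tau_j\}.\tag{$H_j$}$$
The hypothesis is $(H_0)$. We show that $(H_j)$ implies $(H_{j+1})$ provided $N_j\ge B(j+1)$, where $B$ is a large constant.

*The second inequality.* Let $z\in Q(r_{j+1})$ with $\tau_{j+1}\le d(z)<\tau_j$. Draw the vertical segment from $z$ away from $\gamma$ up to the level $d=2\tau_j$. Its neighbourhood of radius $\tau_j/(4(1+\ell))$ lies in $Q(r_j)\cap\{d\ge\tau_j/4\}$. In that neighbourhood
$$|C_{\mu_0}-h|\le e^{\kappa N_j}+4(1+\ell)/\tau_j\le e^{2\kappa N_j}.$$
Near the far end of the segment the bound is $e^{-N_j}$. By (A), $|C_{\mu_0}-h|(z)\le e^{(2\kappa-\omega)N_j}=e^{-N_{j+1}}$.

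*The first inequality.* On $Q(r_j)\cap\{d\ge\tau_j\}$ we have
$$|h|\le(2+\ell)/d,\tag{5.1}$$
so $\log|h|\le C(j+1)$ there. If $z\in Q(r_{j+1})$ and $d(z)<\tau_j$, then $D(z,A\tau_j)\subset Q(r_j)$. The set $\{d<\tau_j\}$ occupies at most the fraction $2/A$ of this disc. By the mean value inequality,
$$\log|h(z)|\le C(j+1)+2\kappa N_j/A\le\kappa^2N_j.$$
This proves $(H_{j+1})$.

Now let $n$ be the first index with $N_n<B(n+1)$. Then $(H_0),\dots,(H_n)$ hold. On $Q(1/2)\cap\{d<\tau_n\}$ we have $\log|h|\le N_n\le C\log(1/d)$. Together with (5.1), this gives $\log|h|\le C\log(2/d)$ on $Q(1/2)$. The integral of $\log(2/d)$ over $Q(1/2)$ is an absolute constant. So the mean value inequality where $d\le1/2$, and (5.1) elsewhere, give $|h|\le C$ on $Q(1/4)$.

If $d\ge\tau_n$, take the first $j$ with $d\ge\tau_j$. Then $d\le2^{-j}$, so $N_j\ge Nd^p$, and $(H_j)$ gives the last assertion. If $d<\tau_n$, then $Nd^p\le N_n\le C\log(1/d)$, and the bound $|C_{\mu_0}-h|\le C/d$ suffices. ∎

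### 5.2. One step to the left

Let $C_*$ be a constant to be fixed in the next proof. Denote by $\mathcal M(x,r)$ the class of measures $\mu_0+\sigma$ such that

- $\mu_0$ is supported on $\gamma\cap\{\operatorname{Re}z\le x\}$ and $\|\mu_0\|\le1$;
- $\sigma$ is supported in $\overline D(\gamma(x),r)$ and $\|\sigma\|\le C_*$.

**Lemma 5.2.** *There are $C_*,R>1$ and $X_0$ with the following property. Let $\phi(0)=0$, $\mu\in\mathcal M(0,1/4)$ and $X\ge X_0$. Suppose that $|\hat\mu|\le e^{-X}$ on $[X/R,X]$. Then for each $s\in(0,1/4]$ there is $\mu'\in\mathcal M(-2,s)$ with*
$$|\hat\mu(\zeta)-\hat\mu'(\zeta)|\le Cs^{-C}\exp(-cXs^p+C|\zeta|),\qquad\zeta\in\mathbb C.$$

*Proof.* Write $\mu=\mu_0+\sigma$. For $\xi\ge0$ we have $|\hat\mu(\xi)|\le(1+C_*)e^{\xi/4}$. For $\operatorname{Re}z\ge3/4$ we have $C_\mu(z)=\int_0^\infty\hat\mu(\xi)e^{-\xi z}d\xi$. Put
$$h(z)=\int_0^{X/R}\hat\mu(\xi)e^{-\xi z}\,d\xi.$$
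Then $|h(z)|\le(1+C_*)Xe^{(1+|z|)X/R}$ everywhere. For $\operatorname{Re}z\ge3/4$ and large $X$,
$$|C_\mu-h|\le Xe^{-X}+2(1+C_*)e^{-X/2}\le e^{-X/3}.$$

Let $\Sigma$ be the union of the three sets
$$\{|x+2|\le1,\ \tau\le d\le\ell+2\},\quad\{|x|\le2,\ \ell+1\le d\le\ell+2\},\quad\{1\le x\le2,\ d\le\ell+2\}.$$
It is connected, its diameter is at most $C$, and its distance from $\operatorname{supp}\mu$ is at least $c$. By (A),
$$|C_\mu-h|\le C(1+C_*)X\,e^{CX/R-\omega_1X}\quad\text{on }\Sigma,$$
where $C$ and $\omega_1>0$ do not depend on $C_*$ or $R$.

Put $N=\omega_1X/2$. Choose $R$ large, and then $X_0$ large. We obtain $|C_\mu-h|\le e^{-N}$ on $\Sigma$. The function $h_0=h-C_\sigma$ is holomorphic near $\{|x+2|\le1,\ d\le1\}$ and bounded by $e^{\kappa N}$ on this set. Since $C_\mu-h=C_{\mu_0}-h_0$, Lemma 5.1 gives
$$|h_0|\le C_1,\qquad|C_\mu-h|\le C_1d^{-C_1}e^{-Nd^p}\qquad(|x+2|\le1/4,\ d\le1).\tag{5.2}$$
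The constant $C_1$ does not depend on $C_*$.

Put $s'=s/(2+\ell)$ and $\chi(z)=\chi_1(x)\chi_2(d(z))$, with piecewise linear factors. The factor $\chi_1$ equals $1$ on $[-2,1]$ and vanishes off $[-2-s',2]$. The factor $\chi_2$ equals $1$ on $[0,\ell+1]$ and vanishes beyond $\ell+2$. For entire $g$, the Cauchy–Pompeiu formula and the identity $\int gh\,\bar\partial\chi\,dA=0$ give
$$\int g\chi\,d\mu=-\frac1\pi\int g\,(C_\mu-h)\,\bar\partial\chi\,dA.\tag{5.3}$$

Let $\sigma'$ be the restriction of $-\pi^{-1}(C_\mu-h)\bar\partial\chi\,dA$ to
$$S=\{-2-s'\le x\le-2,\ d\le s'\}\subset\overline D(\gamma(-2),s).$$
By (5.2),
$$\|\sigma'\|\le\frac1{2\pi s'}\int_{D(\gamma(-2),s)}(|C_{\mu_0}|+C_1)\,dA\le(2+\ell)(1+C_1).$$
We define $C_*$ to be this last number. Then $\mu'=(1-\chi)\mu+\sigma'$ belongs to $\mathcal M(-2,s)$.

Outside $S$, the support of $\bar\partial\chi$ lies in $\Sigma\cup\{|x+2|\le1/4,\ s'\le d\le1\}$. There $|C_\mu-h|\le Cs^{-C}e^{-cXs^p}$. Taking $g(z)=e^{\zeta z}$ in (5.3) completes the proof. ∎

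## 6. Proof of the main theorem

### 6.1. The case of finite energy

Suppose that $\hat\mu$ vanishes on a regular sequence with $\sum1/\lambda_n=\infty$. If $\lambda_n/n$ is bounded, pass to the subsequence with indices $n\lceil\log(n+1)\rceil$. It is regular, and its sum of reciprocals diverges. So we may assume that $\lambda_n/n\to\infty$ and use §4.

Redefine $\phi(x)=\phi(t)$ for $x>t$. Choose $\delta>0$ with $t-3\delta\ge a$ and $E(t-3\delta,t)<\infty$. There is $A$ such that
$$|\phi(x)-\phi(x')|\le A\sqrt{|x-x'|}\qquad(x\ge t-2\delta,\ x'\ge a).\tag{6.1}$$
For $x'\ge t-3\delta$ this is the Cauchy–Schwarz inequality. For the other $x'$ it follows from the boundedness of $\phi$.

**Step 1. Reduction to a function on the curve.** For $x>t-2\delta$ put
$$\Psi^\pm(z)=\int k^\pm(z-w)\,d\mu(w),\qquad\psi(x)=\int k(\gamma(x)-w)\,d\mu(w).$$
By (6.1), $\Psi^+$ is holomorphic below the curve and $\Psi^-$ is holomorphic above it. Both are continuous up to the curve, where their difference is $\psi$.

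For $x>t$, $\psi(x)$ is the integral of $\hat\mu(\zeta)e^{-\zeta\gamma(x)}/G(\zeta)$ along the parabola $\xi=\eta^2$. The integrand is holomorphic inside the parabola, because $\hat\mu(\lambda_n)=0$. On the cross-cuts $\xi=\xi_j$ from Lemma 4.1 it is at most $C\xi_j\exp(-\xi_j(x-t)+C\sqrt{\xi_j})$. Hence
$$\psi=0\quad\text{on }[t,\infty).\tag{6.2}$$

It suffices to prove that $\psi=0$ on $[t-\delta,t]$. Indeed, the curve is locally rectifiable for $x>t-\delta$. By Painlevé's theorem, $\Psi^+$ and $\Psi^-$ then form one holomorphic function $\Psi$ in this half-plane. By (4.5), $C_\mu$ agrees almost everywhere there with the holomorphic function $G(-d/dz)\Psi$. So $\mu=0$ in the half-plane, contrary to the definition of $t$.

**Step 2. Approximation in curvilinear strips.** Put $r_j=r(2^{-j})$ for large $j$. The divergence of $\sum1/\lambda_n$ gives $\int^\infty\varepsilon(r)\,dr/r=\infty$. Since $\varepsilon\le C2^{-j}$ on $(r_{j-1},r_j]$, we get $\sum2^{-j}\log r_j=\infty$.

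Let $J$ be the set of sufficiently large $j$ with $\log r_j\ge2^{j/2}$, and put $N_j=r_j^{1/5}$. These numbers are nondecreasing and tend to infinity, and
$$\sum_{j\in J}2^{-j}\log N_j=\infty.\tag{6.3}$$

Apply Lemma 4.2 with $\theta=2^{-j}$ and $X=t+1-a$. For $j\in J$ we have $e_\theta\le e^{-N_j}$. By (6.1), the function $\psi_j(z)=\int k_\theta(z-w)\,d\mu(w)$ is holomorphic in
$$S_j=\{t-2\delta<x<t+1,\ |y-\phi(x)|<2^{-j}\}.$$
After multiplying $\mu$ by a small constant, we have for all $j\in J$
$$|\psi_j|\le1\ \text{ in }S_j,\qquad|\psi_j(\gamma(x))-\psi(x)|\le e^{-N_j}.\tag{6.4}$$

**Step 3. Propagation of smallness.** Let $m-1$ be the uncentred Hardy–Littlewood maximal function of $\phi'\mathbf 1_{[t-3\delta,t]}$. By the maximal theorem, $\int_{t-\delta}^tm^2\,dx<\infty$.

For $x\in[t-\delta,t]$ let $\rho(x)=\operatorname{dist}(\gamma(x),\partial S_j)$. We have $|\phi(x')-\phi(x)|\le(m(x)-1)|x'-x|$ for $x'\ge t-3\delta$. Therefore $\rho(x)\ge2^{-j}/m(x)$. Also $|\gamma'|\le m$ almost everywhere. So
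$$\int_x^{x_0}\frac{|d\gamma|}\rho\le2^j\int_x^{x_0}m^2,\qquad t-\delta\le x\le x_0\le t.\tag{6.5}$$

Suppose that $|\psi|\le e^{-N_j}$ on $[x_0,\infty)$. By (6.4) and (B),
$$|\psi_j/2|\le e^{-cN_j}\quad\text{in }D(\gamma(x_0),\rho(x_0)/4).$$
Move to the left along the curve in steps. Each step ends when the distance from its starting point first reaches one eighth of the value of $\rho$ at that point.

If a step leads from $x'$ to $x''$, then $D(\gamma(x''),\rho(x'')/4)\subset D(\gamma(x'),\rho(x')/2)$. By (A), each step at worst halves the exponent. Each full step contributes at least $1/9$ to the left side of (6.5). Since $9\log2<7$, we obtain, with an absolute constant $c'\le1$,
$$|\psi(x)|\le3\exp\Bigl(-c'N_j\exp\Bigl(-7\cdot2^j\int_x^{x_0}m^2\Bigr)\Bigr).\tag{6.6}$$

**Step 4. Descent through the scales.** For $j\in J$ with predecessor $i$ in $J$, put
$$T_j=\frac{2^{-j}}7\log^+\frac{c'N_j}{2N_i}.$$
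By (6.3) and summation by parts, $\sum T_j=\infty$.

By (6.6), the bound $|\psi|\le e^{-N_j}$ on $[x_0,\infty)$ implies $|\psi|\le e^{-N_i}$ on $[x,\infty)$, provided $x\ge t-\delta$ and $\int_x^{x_0}m^2\le T_j$. If $T_j=0$, this is just the inequality $N_j\ge N_i$.

Fix $i\in J$. Choose $j\in J$ so large that
$$\sum_{n\in J,\ i<n\le j}T_n>\int_{t-\delta}^tm^2.$$
Start at level $j$ with $x_0=t$, as (6.2) allows, and descend to level $i$. This gives $|\psi|\le e^{-N_i}$ on $[t-\delta,t]$. Letting $i\to\infty$ proves [E]. ∎

### 6.2. The case of bounded slope

Extend $\phi$ to $\mathbb R$ by constants and put $\ell=\tan\beta$. Normalize $\|\mu\|\le1$ and write $F=\hat\mu\not\equiv0$. Suppose that the sum in [Lip] diverges. After the reflection $z\mapsto-z$, if necessary, it diverges over the zeros in $|\arg\lambda|\le\alpha$.

Let $p,R,C_*,X_0$ be as in §5, and put
$$V=\{0<|\zeta|<4,\ |\arg\zeta|<\pi/2-\beta\}.$$
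Choose $c_1\in(0,1/3]$ such that the Green function of $V$ satisfies
$$g_V(\xi,\lambda)\ge3c_1\qquad(1/R\le\xi\le1,\ \ 1\le|\lambda|\le2,\ \ |\arg\lambda|\le\alpha).\tag{6.7}$$
Increase $X_0$ so that $(2+C_*)e^{-2X}+e^{-3X}\le e^{-X}$ for $X\ge X_0$.

**Step 1. Selection of blocks of zeros.** Let $n_j$ be the smaller of $2^j$ and the number of zeros in the angle with $2^j\le|\lambda|<2^{j+1}$. Put $\varepsilon_j=2^{-j}n_j\le1$. Then $\sum_{j\ge0}\varepsilon_j=\infty$. This remains true after we discard all $j$ with $c_1n_j<X_0$.

Fix $q=1/(4p)$ and a large number $g_0$. We claim that there are finite sets $J$ of remaining indices, with $\sum_J\varepsilon_j$ arbitrarily large, such that for $i<j$ in $J$ and $g=2^{j-i}$,
$$g\ge g_0,\qquad g^{-q}\le\varepsilon_i/\varepsilon_j\le g^q.\tag{6.8}$$

Start with a finite set of indices whose sum is large. Select $j$ with the largest $\varepsilon_j$. Remove all $i$ with $2^{|i-j|}<g_0$ or $\varepsilon_i<2^{-q|i-j|}\varepsilon_j$. The removed terms sum to at most $C(g_0,q)\varepsilon_j$. Repeating this until nothing is left proves the claim.

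For such a set $J$ and $j\in J$, put
$$\rho_j=c_1\varepsilon_j,\qquad x_j=b-2\sum_{n\in J,\ n>j}\rho_n,\qquad z_j=\gamma(x_j).$$

**Step 2. Successive sweeping.** We show by downward induction on $j\in J$ that there is $\mu_j\in\mathcal M(x_j,\rho_j/4)$ with
$$|F(\zeta)-\hat\mu_j(\zeta)|\le e^{-n_j}|e^{\zeta z_j}|\qquad(|\zeta|\le2^{j+2}).\tag{6.9}$$
For the largest $j$ take $\mu_j=\mu$.

Assume (6.9), let $i$ be the predecessor of $j$ in $J$, and put $X=2^j\rho_j=c_1n_j$. For $\zeta\in2^jV$ and $w\in\gamma$ to the left of $z_j$, we have $\operatorname{Re}\zeta(w-z_j)\le0$. Hence
$$|F(\zeta)e^{-\zeta z_j}|\le(2+C_*)e^X\quad\text{in }2^jV.$$
By (6.7), the $n_j$ zeros of the $j$th block improve this bound on $[2^j/R,2^j]$ by the factor $e^{-3X}$. Using (6.9) again, we get
$$|\hat\mu_j(\xi)e^{-\xi z_j}|\le(2+C_*)e^{-2X}+e^{-3X}\le e^{-X}\qquad(2^j/R\le\xi\le2^j).$$

The change of variable $w\mapsto(w-z_j)/\rho_j$ preserves $\ell$ and the norms of measures. It brings $\mu_j$ under the hypotheses of Lemma 5.2. Apply that lemma with $s=g^{-q}/4$, where $g=2^{j-i}$. By (6.8), $s\rho_j\le\rho_i/4$.

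Returning to the original variable, we obtain $\mu_i\in\mathcal M(x_i,\rho_i/4)$. For $|\zeta|\le2^{i+2}$ we have $\rho_j|\zeta|\le4X/g$, and therefore
$$|F(\zeta)-\hat\mu_i(\zeta)|\le|e^{\zeta z_i}|\,e^{CX/g}\bigl(e^{-n_j}+Cg^Ce^{-cXg^{-1/4}}\bigr).$$

Put $Y=n_jg^{-1/4}$. By (6.8), $n_j\ge n_ig^{3/4}$, so $Y\ge n_ig^{1/2}\ge g^{1/2}$. Also $X/g\le Yg^{-3/4}$. If $g_0$ is large enough, depending only on $\alpha$ and $\beta$, the factor after $|e^{\zeta z_i}|$ is at most $e^{-cY}\le e^{-n_i}$. This is (6.9) for $i$.

**Step 3. Conclusion.** Apply (6.9) to the least $j\in J$. For $0<\xi\le1$ it gives
$$|F(\xi)|\le(2+eC_*)e^{\xi x_j}.$$
As $\sum_J\varepsilon_n\to\infty$, we have $x_j\to-\infty$. So $F=0$ on $(0,1]$, which contradicts $F\not\equiv0$. This proves [Lip] and completes the proof of the main theorem. ∎
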